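\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{definition}[thm]{Definition}

\title{Erd\H{o}s' Theorem for hamiltonian Berge cycles in uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A classical theorem of Erd\H{o}s gives the largest number of edges in a nonhamiltonian $n$-vertex graph with minimum degree at least $d$. We solve the corresponding problem for hamiltonian Berge cycles in $r$-uniform hypergraphs exactly, for all $3\le r<n$ and all $d$. In particular, the additional term for even $n$ in a recent bound of Wang, Gerbner and Zhao is not needed, as they conjectured. We also prove a sharp stability version for all $r\ge3$, without assuming that the minimum degree is large.
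\end{abstract}

\section{Introduction and Results}

\subsection{Terminology and known results}

An {\em $r$-graph} $H$ consists of a vertex set $V(H)$ and a set $E(H)$ of $r$-element subsets of $V(H)$, called {\em edges}. We write $e(H)$ for the number of edges, $d(v)$ for the number of edges containing a vertex $v$, and $\delta(H)$ for the minimum of $d(v)$. Throughout, $n$ is the number of vertices and $t=\lfloor (n-1)/2\rfloor$.

By Dirac's Theorem~\cite{D}, a nonhamiltonian graph on $n\ge 3$ vertices has minimum degree at most $t$. In 1962, Erd\H{o}s determined how many edges it can have.

\begin{thm}[Erd\H{o}s~\cite{E}]\label{erdos}
Let $1\le d\le t$. A nonhamiltonian $n$-vertex graph with minimum degree at least $d$ has at most
$\max\{\binom{n-d}{2}+d^2,\binom{n-t}{2}+t^2\}$ edges.
\end{thm}

Li and Ning~\cite{LN} and F\"uredi, Kostochka and Luo~\cite{FKL1} described the graphs that come close to this bound. We study both questions for Berge cycles.

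\begin{definition}
A {\bf Berge path} is a sequence $v_1,e_1,v_2,\dots,e_{\ell-1},v_\ell$ of distinct vertices and distinct edges with $v_j,v_{j+1}\in e_j$ for every $j$. We say that $e_j$ {\bf joins} $v_j$ and $v_{j+1}$. Adding a further edge that joins $v_\ell$ and $v_1$ gives a {\bf Berge cycle}.
\end{definition}

Only $v_1,\dots,v_\ell$ count as vertices of the path or cycle, which is {\em hamiltonian} if $\ell=n$. An $r$-graph is {\em hamiltonian} if it has a hamiltonian Berge cycle. For fixed $r\ge3$, put
\[
\psi(i)=\max\Big\{i,\binom{i}{r-1}\Big\}.
\]
Thus $\psi(i)=i$ for $i\le r$, and $\psi(i)=\binom i{r-1}$ for $i\ge r$.

Degree conditions for Berge cycles go back to Bermond, Germa, Heydemann and Sotteau~\cite{BGHS}. The exact minimum degree threshold was found by Kostochka, Luo and McCourt.

\begin{thm}[Kostochka, Luo and McCourt~\cite{KLM}]\label{klm}
Let $3\le r<n$, and let $H$ be a nonhamiltonian $n$-vertex $r$-graph. Then $\delta(H)\le\psi(t)$ if $n>2r$, and $\delta(H)\le r-1$ if $n\le 2r$.
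\end{thm}

Salia then proved a version for degree sequences, in the style of P\'osa~\cite{P1}.

\begin{thm}[Salia~\cite{S}]\label{salia}
Let $r\ge3$ and $n>2r$, and let $H$ be a nonhamiltonian $n$-vertex $r$-graph. Then either $H$ has $i$ vertices of degree at most $\psi(i)$ for some $1\le i\le t$, or $n$ is even and $H$ has $t$ vertices of degree at most $\psi(t)+1$.
\end{thm}

Brooks, Linz and Luo~\cite{BLL} found the largest nonhamiltonian $r$-graphs when there is no degree condition. Recently, Wang, Gerbner and Zhao~\cite{WGZ} used Theorem~\ref{salia} to prove an analogue of Theorem~\ref{erdos} for $n>2r$. For even $n$ their bound has an additional term, which they conjectured to be unnecessary~\cite[Conjecture~5.3]{WGZ}. They also proved a stability theorem for $r\ge4$ and sufficiently large minimum degree.

\subsection{Our results}

We find the exact answer for all values of the parameters. Put
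\[
h(i)=\binom{n-i}{r}+
\begin{cases}
i&\text{if } i<r,\\[2pt]
i\binom{i}{r-1}&\text{if } i\ge r.
\end{cases}
\]
By Theorem~\ref{klm}, the next two theorems cover every $d\ge 1$ for which a nonhamiltonian $r$-graph with $\delta(H)\ge d$ exists.

\begin{thm}\label{main}
Let $r\ge3$, $n>2r$ and $1\le d\le\psi(t)$. Let $s$ be the least positive integer with $\psi(s)\ge d$. The maximum number of edges in a nonhamiltonian $n$-vertex $r$-graph $H$ with $\delta(H)\ge d$ is $\max\{h(s),h(t)\}$.
\end{thm}

\begin{thm}\label{large}
Let $3\le r<n\le 2r$ and $1\le d\le r-1$. The maximum number of edges in a nonhamiltonian $n$-vertex $r$-graph $H$ with $\delta(H)\ge d$ is $\max\{h(d),n-1\}$.
\end{thm}

Theorem~\ref{main} shows that no additional term arises for even $n$. Theorem~\ref{large} implies that for $n<2r$, an $r$-graph with at least $n$ edges and $\delta(H)\ge n-r$ is hamiltonian. In~\cite{KLM} this was proved under the condition $\delta(H)\ge n/2$.

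The lower bounds come from the following examples; compare~\cite{KLM,S,WGZ}. In the first three, $S$ is a set of $s$ vertices and every $r$-set disjoint from $S$ is an edge.

\medskip
{\bf Construction 1.} Let $r\le s\le t$, and fix an $s$-set $T$ disjoint from $S$. The remaining edges of $H_1(n,s)$ are the $r$-sets with one vertex in $S$ and $r-1$ vertices in $T$.

{\bf Construction 2.} Let $r\le s\le t$, and fix $z\notin S$. The remaining edges of $H_2(n,s)$ are the $r$-subsets of $S\cup\{z\}$.

{\bf Construction 3.} Let $1\le s<r$ and $n-s\ge r+1$. The remaining edges of $H_3(n,s)$ are any $s$ distinct $r$-sets containing $S$.

{\bf Construction 4.} Arrange $n>r$ vertices on a circle. The edges of $H_4(n)$ are all but one of the $n$ sets of $r$ consecutive vertices.
\medskip

The first three $r$-graphs have minimum degree $\psi(s)$, and $H_1(n,s)$ and $H_3(n,s)$ have $h(s)$ edges. None of them is hamiltonian. In $H_1(n,s)$, a Berge cycle through all of $S$ has vertex set $S\cup T$. In $H_2(n,s)$, the vertex $z$ is a cut vertex. In $H_3(n,s)$, a hamiltonian Berge cycle would need $s+1$ edges meeting $S$. Finally, $H_4(n)$ has minimum degree $r-1$ and only $n-1$ edges. Since $h(d)\le n-1$ whenever $d<r$ and $n-d\le r$, this proves the lower bounds in both theorems.

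Our stability theorem holds for every uniformity and every $s$ with $r\le s<t$.

\begin{thm}\label{stab}
Let $3\le r\le s<t$. If $H$ is a nonhamiltonian $n$-vertex $r$-graph with $\delta(H)\ge\binom{s}{r-1}$ and
\[
e(H)>\max\{h(s+1),h(t)\},
\]
then $H$ is contained in a copy of $H_1(n,s)$ or $H_2(n,s)$.
\end{thm}

The bound on $e(H)$ cannot be lowered, because of $H_1(n,s+1)$ and $H_1(n,t)$.

The proofs show that in a dense $r$-graph, the only obstacle to hamiltonicity is a small set of vertices that cannot be placed inside paths. Call a set $S$ {\em coverable} if there are Berge paths, no two sharing a vertex or an edge, such that every vertex of $S$ is an interior vertex of one of them.

\begin{thm}\label{crit}
Let $r\ge3$ and $n\ge2r+3$. An $n$-vertex $r$-graph with more than $h(t)$ edges is hamiltonian if and only if every set of fewer than $t$ vertices is coverable.
\end{thm}

This bound is also exact: by Lemma~\ref{local} below, every set of fewer than $t$ vertices of $H_1(n,t)$ is coverable.

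\subsection{Outline of the proofs}

In Section~\ref{seclarge} we prove Theorem~\ref{large} using P\'osa rotations~\cite{P2} that keep the edge set of a hamiltonian path fixed. Section~\ref{secsetup} contains the tools for $n>2r$. In Section~\ref{seclocal} we determine the sets of $s$ vertices of degree at least $\psi(s)$ that are not coverable. The steps there in which we insert a vertex, or exchange an edge of a path for an unused edge, are adapted from~\cite{KLM}.

In Section~\ref{secglobal} we choose a largest set $S$ whose removal loses few edges, and show that paths covering $S$ would extend to a hamiltonian cycle. This gives Theorems~\ref{stab} and~\ref{crit}. Theorem~\ref{main} is proved in Section~\ref{secmain}. We use Theorem~\ref{salia} only there, and only when $n\in\{2r+1,2r+2\}$.

From here on, paths and cycles in an $r$-graph are Berge paths and cycles. When a path or a family of paths is given, the edges that it does not use are called {\em free}.

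\section{Proof of Theorem~\ref{large}}\label{seclarge}

\begin{lemma}\label{twoends}
Let $3\le r<n\le2r$. If both ends of a hamiltonian path of an $r$-graph $H$ lie in free edges, then $H$ is hamiltonian.
\end{lemma}

\begin{proof}
Let the path be $v_1,e_1,\dots,e_{n-1},v_n$, and let $f\ni v_1$ and $g\ni v_n$ be free. If $f=g$, this edge closes the path. So assume $f\ne g$. Define a subset of $\{1,\dots,n-1\}$ by
\[
I=\begin{cases}
\{1\}\cup\{j: v_{j+1}\in f\}&\text{if } v_2\notin f,\\
\{j: v_{j+1}\in f\cup e_1\}&\text{if } v_2\in f.
\end{cases}
\]
Then $|I|\ge r$. For $j\in I$ with $j>1$, the pairs $v_1v_2$ and $v_1v_{j+1}$ can be joined by $e_1$ and $f$ in some order. Symmetrically, there is $J\subseteq\{1,\dots,n-1\}$ with $|J|\ge r$ such that for $j\in J$ with $j<n-1$, the pairs $v_nv_{n-1}$ and $v_nv_j$ can be joined by $e_{n-1}$ and $g$ in some order. As $2r>n-1$, there is $j\in I\cap J$. Then $v_1,\dots,v_j,v_n,\dots,v_{j+1}$ is the vertex sequence of a hamiltonian cycle.
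\end{proof}

\begin{proof}[Proof of Theorem~\ref{large}]
Suppose $H$ is nonhamiltonian, $\delta(H)\ge d$ and $e(H)>\max\{h(d),n-1\}$. Take such an $H$ with the most edges. The complete $r$-graph is hamiltonian, so $H$ is not complete. Adding a missing edge creates a hamiltonian cycle, and hence $H$ has a hamiltonian path.

Fix the edge set of one hamiltonian path. Among the hamiltonian paths with this edge set, choose $P$ so that its first vertex lies in a free edge, if possible.

If $v_1,e_1,\dots,e_{n-1},v_n$ is a hamiltonian path and $v_n\in e_j$ with $j<n-1$, then the {\em rotation to $v_{j+1}$} produces the path
\[
v_1,e_1,\dots,v_j,e_j,v_n,e_{n-1},v_{n-1},\dots,e_{j+1},v_{j+1}.
\]
Let $\mathcal P$ consist of $P$ and all paths obtained from it by sequences of rotations. Let $B$ be the set of their last vertices, and let $b=|B|$. By Lemma~\ref{twoends} and the choice of $P$, no free edge meets $B$. A free edge exists, so $n-b\ge r$. Moreover,
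\begin{equation}\label{enter}
\text{\em in a path of $\mathcal P$, each edge containing the last vertex immediately precedes a vertex of $B$.}
\end{equation}
In particular, $b\ge d$.

A rotation does not change the set of edges that join a vertex of $B$ to some other vertex. This set has at most $2b-1$ members, and by~\eqref{enter} it contains every edge meeting $B$. So
\begin{equation}\label{posa}
e(H)\le\binom{n-b}{r}+2b-1.
\end{equation}

{\bf Case 1:} $b>d$. Since $n-b\ge r$ and $d\le r-1$,
\[
\binom{n-d}{r}-\binom{n-b}{r}=\sum_{m=n-b}^{n-d-1}\binom m{r-1}\ge(b-d)r\ge2(b-d)+d-1.
\]
With~\eqref{posa}, this gives $e(H)\le h(d)$, a contradiction.

\medskip
{\bf Case 2:} $b=d$. By~\eqref{enter}, the last vertex of a path in $\mathcal P$ lies in exactly those edges that immediately precede vertices of $B$. So we can rotate to every other vertex of $B$.

If $B$ is a final segment of $P$, then only $d$ edges meet $B$ and $e(H)\le h(d)$. Thus $P$ has a nonempty segment $Q$ of vertices outside $B$ with a vertex of $B$ immediately on each side. Let $f$ and $g$ be the two edges joining $Q$ to these vertices. The sequence $f,Q,g$ appears, possibly reversed, in every path of $\mathcal P$. The last vertex lies in the later of the edges $f,g$ and not in the earlier one.

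Consider any path of $\mathcal P$, say one in which $f$ is earlier than $g$. A rotation to a vertex before $Q$ reverses $Q$. Hence
\begin{equation}\label{before}
\text{\em each vertex of $B$ before $Q$ lies in the earlier of $f,g$ and not in the later one.}
\end{equation}
Rotate to the vertex $w\in B$ immediately before $Q$. A vertex of $B$ preceding $w$ would lie in $f$ and remain before $Q$, although $f$ is now the later edge. This contradicts~\eqref{before}. So in every path of $\mathcal P$, exactly one vertex of $B$ is before $Q$. The rotation to $w$ moves the other $d-1$ vertices of $B$ before $Q$, and therefore $d=2$.

We may now write the end of $P$ as $e,w,f,Q,g,y$, where $B=\{w,y\}\subseteq e$. Only $e,f,g$ meet $B$. Since $e(H)>h(2)$, every $r$-set disjoint from $B$ is an edge. Since $e(H)\ge n\ge r+2\ge 5$, there are at least two such $r$-sets, and so $n-2>r$. Each of $f-B$ and $g-B$ has $r-1\ge2$ vertices. Choose distinct $a\in f-B$ and $a'\in g-B$. The complete $r$-graph on $V(H)-B$ has a hamiltonian path from $a'$ to $a$. Together with $a,f,w,e,y,g,a'$, it forms a hamiltonian cycle, a contradiction.
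\end{proof}

\section{Setup for $n>2r$ and general lemmas}\label{secsetup}

A {\em forest} in an $r$-graph is a family of paths, each with at least one edge, no two of which share a vertex or an edge. The {\em $F$-degree} of a vertex $u$ is the number of edges of the forest $F$ that join $u$ to another vertex.

Let $S$ be a set of vertices. A {\em cover} of $S$ is a forest $F$ in which every vertex of $S$ has $F$-degree $2$. A {\em near-cover} of $S$ with {\em tip} $v\in S$ is a forest $F$ in which $v$ has $F$-degree $1$ and the other vertices of $S$ have $F$-degree $2$. We always delete from a cover or near-cover the edges that join two vertices outside $S$. In particular, a cover has at most $2|S|$ edges.

The {\em trace} of a cover is the graph on $V(H)-S$ obtained by deleting the vertices of $S$ from the vertex sequence of each path, and making consecutive remaining vertices adjacent. It is a linear forest with at most $|S|$ edges.

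The function $\binom a{r-1}-a$ is zero at $a=0$ and $a=r$, negative in between, and strictly increasing for $a\ge r$. So for nonnegative integers $a,b$ with $a+b\le i$,
\begin{equation}\label{psi}
\binom a{r-1}+b\le\psi(i),\end{equation}
and equality requires either $(a,b)=(0,i)$, or $(a,b)=(i,0)$ with $i\ge r$.

To pass from hypergraphs to graphs, we replace some edges by pairs inside them. This method is from F\"uredi, Kostochka and Luo~\cite{FKL2}; see also Gerbner, Methuku and Palmer~\cite{GMP}.

\begin{definition}
Let $H$ be an $r$-graph and $R\subseteq V(H)$. A {\bf system on $R$} is a family $\mathcal F$ of $2$-subsets and $r$-subsets of $R$, none containing another, together with an assignment of distinct edges of $H$ to its members, each member being contained in its edge. The {\bf shadow} $\partial\mathcal F$ is the graph on $R$ whose edges are the pairs contained in members of $\mathcal F$.
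\end{definition}

\begin{lemma}\label{system}
Let $\mathcal F$ be a system on $R$.
\begin{enumerate}
\item[(a)] $|\mathcal F|\le\max\{\binom{|R|}2,\binom{|R|}r\}$.
\item[(b)] A vertex of degree at most $j$ in $\partial\mathcal F$ lies in at most $\psi(j)$ members of $\mathcal F$.
\item[(c)] There is a system $\mathcal F'$ on $R$ with the same set of assigned edges such that the edges of $\partial\mathcal F'$ can be matched to distinct members of $\mathcal F'$ containing them.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the LYM inequality. If a vertex as in (b) lies in $b$ members of size $2$, then the members of size $r$ containing it use only its other neighbors. There are at most $j-b$ of these neighbors, so~\eqref{psi} gives (b).

For (c), choose $\mathcal F'$ with the given assigned edges and with the fewest shadow edges. If there is no such matching, let $D$ be a minimal set of shadow edges violating Hall's condition. Let $\mathcal G$ consist of the members containing a pair from $D$, and fix $p\in D$. By minimality, $D-\{p\}$ can be matched onto $\mathcal G$. Replace each member of $\mathcal G$ by its matched pair, keeping its assigned edge. No member outside $\mathcal G$ contains such a pair, so we obtain a system. Its shadow is contained in $\partial\mathcal F'-p$, a contradiction.
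\end{proof}

The last lemma of this section is a form of Kronk's extension~\cite{K} of P\'osa's theorem. We include the standard proof.

\begin{lemma}\label{kronk}
Let $G$ be a graph on $N$ vertices, and let $L\subseteq G$ be a linear forest with at most $i$ edges, where $0\le i\le N-3$. If no hamiltonian cycle of $G$ contains $L$, then for some $j$ with $i<j\le(N+i-1)/2$, at least $j-i$ vertices of $G$ have degree at most $j$.
\end{lemma}

\begin{proof}
We may assume that $G$ is edge-maximal without such a cycle. Choose nonadjacent $x,y$ with the largest degree sum, where $d(x)\le d(y)$. There is a hamiltonian path $x=v_1,\dots,v_N=y$ containing $L$. If $xv_{p+1}$ and $yv_p$ are both edges, then $v_pv_{p+1}\in E(L)$. Hence $2d(x)\le d(x)+d(y)\le N-1+i$.

If $d(x)\le i$, take $j=i+1$. Otherwise take $j=d(x)$. For at least $j-i$ indices $p$ we have $xv_{p+1}\in E(G)$ and $v_pv_{p+1}\notin E(L)$. Each such $v_p$ is nonadjacent to $y$, so $d(v_p)\le j$.
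\end{proof}

\section{Sets that are not coverable}\label{seclocal}

\begin{lemma}\label{local}
Let $H$ be an $r$-graph with $r\ge3$, and let $S$ be a set of $s\ge1$ vertices, each of degree at least $\psi(s)$. If $S$ is not coverable, then one of the following holds.
\begin{enumerate}
\item[(a)] $s\ge r$, and for some $s$-set $T$ disjoint from $S$, every edge meeting $S$ has $r-1$ vertices in $T$.
\item[(b)] $s\ge r$, and for some $z\notin S$, every edge meeting $S$ is contained in $S\cup\{z\}$.
\item[(c)] $s<r$, and exactly $s$ edges meet $S$.
\end{enumerate}
In each case, all vertices of $S$ have degree exactly $\psi(s)$, and $e(H)\le h(s)$.
\end{lemma}

The last sentence of the lemma follows directly from (a)--(c). We prove the rest by induction on $s$. A vertex in two edges is the middle vertex of a path with two edges, so the lemma holds for $s=1$. Let $s\ge2$, and suppose $S$ is not coverable. Since $\psi$ is strictly increasing, every proper subset of $S$ is coverable by induction.

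We orient all paths of a forest. In a near-cover, the path containing the tip is oriented away from the tip. For a vertex $u$ that is not last on its path, let $u^+$ be its successor, and let $e_u$ be the edge joining $u$ to $u^+$. Put $A^+=\{u^+:u\in A\}$.

\begin{claim}\label{exists}
$S$ has a near-cover.
\end{claim}

\begin{proof}
Suppose not. Fix $v\in S$ and a cover $F$ of $S-\{v\}$. Then $v$ is not a vertex of $F$.

Let a free edge contain $v$ and $w\ne v$. Delete the edge entering $w$, if there is one, and join $v$ to $w$ by the free edge. This gives a near-cover unless $w$ is the successor of a vertex of $S$. So the vertices sharing a free edge with $v$ form a set $A^+$ with $A\subseteq S-\{v\}$.

Similarly, if $v\in e_u$ and $u\notin S$, then letting $e_u$ join $v$ to $u^+$ gives a near-cover. So $B=\{u:v\in e_u\}$ is contained in $S-\{v\}$.

If $u\in A\cap B$, then replacing $u,e_u,u^+$ by $u,e_u,v,g,u^+$ for a suitable free edge $g$ gives a cover of $S$. Thus $|A|+|B|\le s-1$. By~\eqref{psi}, $d(v)\le\binom{|A|}{r-1}+|B|\le\psi(s-1)$, a contradiction.
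\end{proof}

\begin{claim}\label{rotate}
Let $F$ be a near-cover with tip $v$.
\begin{enumerate}
\item[(i)] If a free edge $g$ contains $v$ and $w\ne v$, then $w=u^+$ for some $u\in S$. Deleting $e_u$ and joining $v$ to $w$ by $g$ gives a near-cover with tip $u$.
\item[(ii)] If $v\in e_u$, then $u\in S$. Letting $e_u$ join $v$ to $u^+$ gives a near-cover with tip $u$.
\end{enumerate}
\end{claim}

\begin{proof}
If $w$ in (i) has no predecessor, then it is outside $F$ or starts another path, and adding $g$ gives a cover. So $w=u^+$ for some $u$. Both operations produce a forest, and both transfer one unit of $F$-degree from $u$ to $v$. If $u\notin S$, the result is a cover.
\end{proof}

We call either operation a {\em rotation to $u$}. For a near-cover $F$ with tip $v$, let
\[
A(F)=\{u\in S:\text{some free edge contains $v$ and $u^+$}\},\qquad B(F)=\{u\in S:v\in e_u\}.
\]
If $v\notin A(F)$, put $A=A(F)$ and $B=B(F)$. If $v\in A(F)$, let $F'$ be obtained by exchanging $e_v$ for a free edge containing $v$ and $v^+$. In this case, put $A=A(F)\cup A(F')$ and $B=B(F)-\{v\}$.

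Then $v$ belongs to exactly one of $A$ and $B$. Each edge containing $v$ either lies inside $A^+\cup\{v\}$ or equals $e_u$ for some $u\in B$. Hence
\begin{equation}\label{deg}
\psi(s)\le d(v)\le\binom{|A|}{r-1}+|B|.
\end{equation}

\subsection{The case when some near-cover has $v^+\notin S$}

Let $F$ be a near-cover whose tip $v$ satisfies $v^+\notin S$. Deleting $v$ and $e_v$ leaves a cover $F_0$ of $S-\{v\}$. If $u\in A\cap B$, then we can insert $v$ between $u$ and $u^+$ in $F_0$, as in the proof of Claim~\ref{exists}. So $A\cap B=\emptyset$. By~\eqref{psi} and~\eqref{deg}, either $B=S$, or $A=S$ and $s\ge r$.

Suppose $F$ has a second path, with last edge $e_u$. Then $u\in S$. If $B=S$, let $e_u$ join $u$ to $v$ instead of to $u^+$. If $A=S$, join $u^+$ to $v$ by a free edge of $F$ or $F'$. Either way we get a cover. So $F$ is a single path.

\medskip
{\bf Case 1:} $B=S$. Take $w\in e_v-\{v,v^+\}$. We modify $F_0$ as follows.
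\begin{itemize}
\item If $w\in S$, replace $w,e_w,w^+$ by $w,e_v,v,e_w,w^+$.
\item If $w$ is a vertex of $F$ outside $S$, then $w=u^+$ for some $u\in S-\{v\}$. Replace $u,e_u,w$ by $u,e_u,v,e_v,w$.
\item If $w$ is not a vertex of $F$, let $u$ be the last vertex of $S$ on $F$. Replace $u,e_u,u^+$ by $u,e_u,v,e_v,w$.
\end{itemize}
Each of these gives a cover of $S$, a contradiction.

\medskip
{\bf Case 2:} $A=S$ and $s\ge r$. Equality holds in~\eqref{deg}. So the edges containing $v$ are exactly the $r$-subsets of $S^+\cup\{v\}$ containing $v$, and none of them is in $F_0$. Every vertex of $S^+$ lies in $\binom{s-1}{r-2}\ge2$ of them.

If $u\in S\cap S^+$, we can use two of these edges to insert $v$ between $u$ and $u^+$ in $F_0$. Thus $T=S^+$ is disjoint from $S$, and $F$ alternates between $S$ and $T$. A rotation of $F$ or $F'$ to any $u\in S$ gives another near-cover alternating between $S$ and $T$. The argument of this subsection applies to it, and shows that all edges containing $u$ lie inside $T\cup\{u\}$. This is (a).

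\subsection{The case when every near-cover has $v^+\in S$}

Let $F$ be any near-cover, with tip $v$. After a rotation to $u\ne v$, the new tip $u$ is followed by its old predecessor. So each vertex of $(A\cup B)-\{v\}$ has its predecessor in $S$.

Suppose $A\cup B\ne S$. One of $A$ and $B$ also misses $v$, so~\eqref{deg} gives
\[
\psi(s)\le\max\Big\{\binom{s-1}{r-1}+s-2,\ \binom{s-2}{r-1}+s-1\Big\}.
\]
For $s\le r$, the right side is at most $s-1$. For $s>r$, it equals $\binom{s-1}{r-1}+s-2$, which is less than $\binom s{r-1}$ because $\binom{s-1}{r-2}\ge s-1$. In both cases we have a contradiction.

Hence $A\cup B=S$. It follows that $F$ is a single path which runs through $S$ and then ends at a vertex $z\notin S$. Let $Z=S\cup\{z\}$. From now on we consider only near-covers with vertex set $Z$. By Claim~\ref{rotate}(i),
\begin{equation}\label{inside}
\text{\em every free edge containing the tip lies inside $Z$.}
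\end{equation}
Applying~\eqref{inside} after a rotation of type (i), we see that
\begin{equation}\label{inside2}
e_u\subseteq Z\quad\text{for all }u\in A(F).
\end{equation}

{\bf Case 1:} $A(F)=\emptyset$ for all these near-covers $F$. Then $B(F)=S$, so every vertex of $S$ is the tip of a near-cover with the same $s$ edges. Consequently, these edges all contain $S$, and no other edge meets $S$. The last edge contains $Z$, so $s<r$. This is (c).

\medskip
{\bf Case 2:} $A(F)\ne\emptyset$ for some $F$. Let $v$ be its tip, and let $g\subseteq Z$ be a free edge containing $v$. By~\eqref{inside2}, at least $r-1$ edges of $F$ lie inside $Z$. Together with $g$, they give $r$ edges inside $Z$, and so $s\ge r$. In view of~\eqref{inside}, conclusion (b) follows once we show that
\begin{equation}\label{goal}
\text{\em every $u\in S$ is the tip of a near-cover all of whose edges lie inside $Z$.}
\end{equation}

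{\bf Case 2.1:} $s=r$. Take $r$ edges inside $Z$. Each omits one vertex of $Z$, and the omitted vertices are distinct. Order $Z$ from $u$ to $z$, and consider the $r$ consecutive pairs. Each pair lies in at least $r-2\ge1$ of our edges. For any two pairs, at least $r-1\ge2$ of our edges contain one of them. Any three pairs have no common vertex, so each of the $r$ edges contains one of them. Hall's Theorem yields~\eqref{goal}.

\medskip
{\bf Case 2.2:} $s>r$. If $A(F)=S$, then~\eqref{goal} follows from~\eqref{inside}, \eqref{inside2} and Claim~\ref{rotate}(i). We cannot have $|A(F)|\le s-2$, since then
\[
d(v)\le\binom{s-2}{r-1}+s<\binom{s-2}{r-1}+\binom{s-2}{r-2}+\binom{s-1}{r-2}=\psi(s).
\]
So let $A(F)=S-\{x\}$. At least $\binom{s-1}{r-2}$ edges contain $v$ and do not lie inside $Z-\{x^+\}$. All of them belong to $F$, which has $s$ edges. If $r\ge4$, then $\binom{s-1}{r-2}\ge\binom{s-1}2>s$. Therefore $r=3$, and there are at least $s-1\ge3$ such edges.

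For $u\ne v$, an edge $e_u$ containing $v$ equals $\{v,u,u^+\}$. So the only candidates are $e_v$, $e_x$ and $e_{x^+}$. This forces $x\ne v$ and $e_x=\{v,x,x^+\}$. Now all edges of $F$ lie inside $Z$. We can rotate to $x$ by Claim~\ref{rotate}(ii), and to the other vertices of $S$ by Claim~\ref{rotate}(i). This proves~\eqref{goal} and completes the proof of Lemma~\ref{local}. \qed

\section{Proofs of Theorems~\ref{stab} and~\ref{crit}}\label{secglobal}

Put $\lambda(i)=i(3i-1)/2$ for $0\le i\le r$, and $\lambda(i)=i\psi(i)$ for $i>r$. Then
\begin{equation}\label{lambda}
\lambda(i)+2i+(j-i)\psi(j)\le\lambda(j)\qquad\text{for }0\le i<j.
\end{equation}
Indeed, for $j\le r$ this says that $2i\le(j-i)(j+3i-1)/2$. For $j>r$ it says that $\lambda(i)+2i\le i\psi(j)$. The latter holds for $i>r$ because $\psi(j)\ge\psi(i)+2$, and for $i\le r$ because $\psi(j)\ge\binom{r+1}2\ge(3r+3)/2$.

\begin{lemma}\label{global}
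Let $r\ge3$ and $n>2r$, and let $H$ be a nonhamiltonian $n$-vertex $r$-graph. There is a set $S$ of $i\le t$ vertices such that
\begin{equation}\label{count}
e(H)\le\lambda(i)+\max\Big\{\binom{n-i}2,\binom{n-i}r\Big\},
\end{equation}
and either $i=t$ or $S$ is not coverable.
\end{lemma}

\begin{proof}
Consider the pairs $(S,\mathcal F)$ such that $|S|\le t$ and $\mathcal F$ is a system on $V(H)-S$ with at least $e(H)-\lambda(|S|)$ members. One such pair is $(\emptyset,E(H))$. Choose a pair with $i=|S|$ as large as possible. Lemma~\ref{system}(a) gives~\eqref{count}.

Suppose that $i<t$ and that $S$ has a cover $F$, with trace $L$. Delete from $\mathcal F$ the at most $2i$ members whose assigned edges are in $F$. Apply Lemma~\ref{system}(c) to the remaining system to obtain $\mathcal F'$. Let $G=\partial\mathcal F'\cup L$, a graph on $n-i\ge i+3$ vertices.

Assume that a hamiltonian cycle of $G$ contains $L$. Its edges outside $L$ are contained in distinct edges of $H$ not used by $F$. Replacing the edges of $L$ by the corresponding subpaths of $F$, we get a hamiltonian cycle of $H$, a contradiction.

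So by Lemma~\ref{kronk}, for some $i<j\le t$ there is a set $W$ of $j-i$ vertices of degree at most $j$ in $G$. Delete from $\mathcal F'$ the members meeting $W$. By Lemma~\ref{system}(b) and~\eqref{lambda}, the number of remaining members is at least
\[
e(H)-\lambda(i)-2i-(j-i)\psi(j)\ge e(H)-\lambda(j).
\]
They form a system on $V(H)-(S\cup W)$, contrary to the maximality of $i$.
\end{proof}

If $n-i\ge r+2$, the maximum in~\eqref{count} equals $\binom{n-i}r$. In particular,
\begin{equation}\label{big}
\text{\em if $i>r$ in Lemma~\ref{global}, then $e(H)\le h(i)$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{stab}]
Take $S$ and $i$ from Lemma~\ref{global}. The function $h$ is convex on $\{r,\dots,t\}$, so $e(H)>h(j)$ for all $s<j\le t$. By~\eqref{big}, $i\le s<t$. Hence $S$ is not coverable. Since $\delta(H)\ge\psi(s)$, Lemma~\ref{local} shows that $i=s$ and that (a) or (b) holds. Accordingly, $H$ is contained in a copy of $H_1(n,s)$ or $H_2(n,s)$.
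\end{proof}

\begin{proof}[Proof of Theorem~\ref{crit}]
If $|S|<t$, then a hamiltonian cycle has two consecutive vertices outside $S$. Deleting the edge joining them shows that $S$ is coverable. Conversely, let $H$ be nonhamiltonian with $e(H)>h(t)$. Since $t>r$, statement~\eqref{big} excludes $i=t$ in Lemma~\ref{global}. So some set of fewer than $t$ vertices is not coverable.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{secmain}

We first compare the bounds for small $i$. We have
\[
\binom{r+2}3-\frac{3r^2-3r+2}2=\frac{(r-1)(r-2)(r-3)}6\ge0.
\]
So if $2\le i\le r$ and $n-i\ge r+2$, then $\binom{n-i}{r-1}\ge\binom{r+2}3\ge\lambda(i)-i+1$. As $\lambda(i)\ge i^2$, for these $i$ we get
\begin{equation}\label{small}
h(i)\le\lambda(i)+\binom{n-i}r\le h(i-1).
\end{equation}
For $i\le r$, the condition $n-i\ge r+2$ fails only when $n=2r+1$ and $i=r=t$. In that case the right side of~\eqref{count} equals $2r^2$, and
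\begin{equation}\label{odd}
h(r-2)>\binom{r+3}3=2r^2+2+\frac{(r-1)(r-2)(r-3)}6>2r^2.
\end{equation}

Suppose $H$ is nonhamiltonian, $\delta(H)\ge d$ and $e(H)>\max\{h(s),h(t)\}$. By~\eqref{small} and the convexity of $h$ on $\{r,\dots,t\}$,
\begin{equation}\label{all}
e(H)>h(j)\qquad\text{for all }s\le j\le t.
\end{equation}
Since $d>\psi(s-1)$, Lemma~\ref{local} shows that every set of fewer than $s$ vertices is coverable. So the set $S$ from Lemma~\ref{global} has size $i\ge s$. By~\eqref{big} and~\eqref{all}, $i\le r$. Hence $s\le r$ and $d=s=\psi(s)$. As $e(H)>h(s)$, Lemma~\ref{local} now implies that
\begin{equation}\label{cov}
\text{\em every set of $s$ vertices is coverable.}
\end{equation}

If $i=s$, then~\eqref{cov} forces $i=t$, so $s=r=t$. If $i>s$, then~\eqref{count} and~\eqref{small}--\eqref{all} force $n=2r+1$, $i=r$ and $s=r-1$. In either case $t=r$, so $n\in\{2r+1,2r+2\}$.

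If $r$ vertices had degree at most $r$, then $e(H)\le\binom{n-r}r+r^2=h(r)$. So Theorem~\ref{salia} leaves two possibilities.

\medskip
{\bf Case 1:} $n=2r+1$, $s=r-1$, and there is a set $U$ of $r-1$ vertices of degree at most $r-1$. Then more than $h(r)-(r-1)^2=3r$ edges avoid $U$.

\medskip
{\bf Case 2:} $n=2r+2$, $s=r$, and there is a set $U$ of $r$ vertices of degree at most $r+1$. Then more than $h(r)-r(r+1)=\binom{r+2}2-r\ge2r+1$ edges avoid $U$.

\medskip
In both cases, $R=V(H)-U$ has $r+2$ vertices and contains at least $2r+2$ edges. By~\eqref{cov}, $U$ has a cover $F$. All edges of $F$ meet $U$. Extend the trace of $F$ to a hamiltonian cycle of the complete graph on $R$. The added pairs form a linear forest $M$ with at most $r+1$ edges.

An edge $e\subseteq R$ fails to contain a pair $p$ exactly when the $2$-set $R-e$ meets $p$. The number of $2$-subsets of $R$ meeting a given pair is $2r+1$. At most $r+2$ of them meet each of two given pairs. At most $4$ meet each of three given pairs of $M$, since two of these pairs are disjoint.

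Thus for any one, two or three pairs of $M$, the number of edges inside $R$ containing one of them is at least $1$, $r$ or $2r-2$, respectively. As $2r-2\ge r+1$, Hall's Theorem matches the pairs of $M$ to distinct edges inside $R$ containing them. These edges and $F$ form a hamiltonian cycle of $H$, a contradiction. \qed

\end{document}
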